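\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short proof of the existence criterion for doubly-periodic instantons of unit charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oo}{\mathcal{O}} \newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}} \newcommand{\cpx}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}} \newcommand{\proj}{\mathbb{P}^1}
\newcommand{\del}{\overline{\partial}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic parameters realized by $SU(2)$ instantons of unit
charge on $T^2\times\real^2$. Given the Biquard--Jardim correspondence, the
proof consists of one Riemann--Roch inequality, Liouville's theorem and one
explicit bundle. It recovers Jardim's theorem except in one case, where that
theorem is false and we construct the instantons it excludes.
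\end{abstract}

\section{Introduction}

A {\em doubly-periodic instanton} is an anti-self-dual connection on
$T^2\times\real^2$ whose curvature decays quadratically. On $T^4$, unit charge
is impossible \cite{BVB}. On $T^2\times\real^2$ the answer depends on three
invariants at infinity, studied by Biquard and Jardim \cite{BJ}: the asymptotic
states $\pm\xi_0$, the residue $\mu$ and the limiting holonomy $\alpha$.

The main theorem of Jardim's paper \cite[theorem 3]{J} asserts that unit charge
occurs exactly when $\xi_0\neq-\xi_0$ and $\mu\neq0$. Its proof starts from the
Hitchin--Kobayashi correspondence of \cite{BJ} and passes to spectral curves
by the Fourier--Mukai transform. Four cases are then excluded using direct
images, relative duality, semicontinuity and the index theorem for families.
Existence rests on a separate theorem about the inverse transform.

That statement needs a correction: {\em it is false when $\xi_0\neq-\xi_0$,
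$\mu=0$ and $\alpha\neq0$}. The gap was pointed out by Hayashi and Tanizaki
\cite[footnote 5]{HT}. In Case I of \cite{J}, a relation $b+b'=-1$ between two
degrees is taken to imply that one of them is positive, which overlooks the
pair $0,-1$. Solutions with these parameters had been studied in the physics
literature by Ford and Pawlowski \cite{FP}, and it is suggested in \cite{HT}
that they are covered by Mochizuki's general theory of the Nahm transform
\cite{M}.

Here we prove all the other assertions of Jardim's theorem, and we prove
existence in the exceptional case. Neither transform is used, nor are spectral
curves or families of index problems, and nilpotent asymptotics need no
separate treatment. We take for granted the two analytic theorems of \cite{BJ}
that are also the starting point of \cite{J}; neither says which parameters
occur. They are recalled in sections \ref{class} and \ref{hk}. Section
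\ref{res} establishes an inequality, which section \ref{one} uses for both
non-existence and existence. Higher charges are obtained by pullback in section
\ref{high}.

\section{Classification} \label{class}

Let $T$ be an elliptic curve of unit area with flat coordinate $z$, let
$w=re^{i\theta}$ be the coordinate on $\real^2=\cpx$, and put
$\sigma={\rm diag}(1,-1)$. An {\em instanton} will be an anti-self-dual
connection $A$ on an $SU(2)$ bundle $E\to T\times\cpx$ with $|F_A|=O(r^{-2})$.
Its {\em charge} is $k=\frac{1}{8\pi^2}\int|F_A|^2$. We need the following part
of \cite[theorem 0.1]{BJ}, which we write in complex notation.

\begin{thm}[Biquard--Jardim] \label{asymp}
In a suitable $SU(2)$ gauge near infinity, every instanton differs by $o(1/r)$,
uniformly, from either a semisimple model
$$ d+\sigma\Big( \big(\lambda+\tfrac{\mu}{w}\big)\,d\bar z
   -\overline{\big(\lambda+\tfrac{\mu}{w}\big)}\,dz+i\alpha\,d\theta\Big),
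   \qquad \lambda,\mu\in\cpx,\quad |\alpha|\leq\tfrac12, $$
or a nilpotent model. The latter has $\mu=\alpha=0$, and differs from a flat
semisimple model by $O(1/(r\ln r))$.
\end{thm}

In both cases, therefore,
\begin{equation} \label{model}
\nabla_{\bar z}=\partial_{\bar z}+\big(\lambda+\tfrac{\mu}{w}\big)\sigma+o(1/r).
\end{equation}
The operator $\del+\lambda\,d\bar z$ defines a line bundle $L$ of degree zero
on $T$, whose class in the dual torus is $\xi_0$. Thus $\xi_0=-\xi_0$ means
$L^2\simeq\oo$. When this happens we tensor $A$ with the flat bundle $L$, as in
\cite{BJ}, and assume $\lambda=0$. Exchanging the basis vectors changes the
signs of $\lambda$, $\mu$ and $\alpha$ together, so we also assume
$0\leq\alpha\leq\frac12$.

\paragraph{Summary of results.}
The corrected criterion is the following.

\begin{thm} \label{main}
An instanton of unit charge with parameters $(\pm\xi_0,\mu,\alpha)$ exists if
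and only if $\xi_0\neq-\xi_0$ and $(\mu,\alpha)\neq(0,0)$.
\end{thm}

The same construction gives a result for higher charge.

\begin{thm} \label{higher}
If $k\geq2$ and $\xi_0\neq-\xi_0$, then instantons of charge $k$ exist for
every $\mu$ and every $\alpha$.
\end{thm}

This yields instantons with $k\geq2$ and $\mu\neq0$, as in
\cite[theorem 4]{J}; we do not study higher charge when $\xi_0=-\xi_0$. It also
shows that the exclusion of $\mu=0$ in \cite[theorem 5]{J}, quoted there from
\cite[lemma 5.6]{BJ}, does not hold.

\section{The Hitchin--Kobayashi correspondence} \label{hk}

Put $X=T\times\proj$, $T_w=T\times\{w\}$ and $t=1/w$. A bundle on $T$ and its
pullback to $X$ are denoted by the same letter, and $(b)$ denotes the twist by
$\oo(bT_\infty)$. We say that a holomorphic rank two bundle $\ce\to X$ has
{\em type $(k,L)$} if
$$ \det\ce\simeq\oo,\qquad c_2(\ce)=k,\qquad \ce|_{T_\infty}\simeq L\oplus L^{-1}. $$

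Stability is tested on the maps $M(b)\to\ce$ that are non-zero on $T_\infty$,
where $M$ is a line bundle of degree zero on $T$. Necessarily
$M\simeq L^{\pm1}$, and the {\em $\alpha$-degree} of such a subsheaf is
$b\mp\alpha$. (If $L\simeq L^{-1}$, the sign depends on the position of $M$ in
$\ce|_{T_\infty}$; it will not matter.) The bundle is {\em $\alpha$-stable} if
all these degrees are negative. We use the following parts of
\cite[theorem 0.2]{BJ}.

\begin{thm}[Biquard--Jardim] \label{corr}
If $A$ is an instanton of charge $k$ with asymptotic states $\pm\xi_0$ and
limiting holonomy $\alpha$, then $(E,\del_A)$ extends to an $\alpha$-stable
bundle $\ce$ of type $(k,L)$. Conversely, for $\xi_0\neq-\xi_0$, every
$\alpha$-stable bundle of type $(k,L)$ arises from such an instanton.
\end{thm}

After multiplying the isomorphism $\ce|_{T\times\cpx}\simeq E$ by a nowhere
zero entire function of $w$, we may assume that it matches the trivializations
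of the determinants.

A non-zero map $M(b)\to\ce$ that vanishes on $T_\infty$ extends to $M(b+1)$.
Hence an $\alpha$-stable bundle satisfies
\begin{equation} \label{vanish}
H^0(\ce\otimes L^{\pm1}(-1))=0,\qquad\mbox{and}\qquad
H^0(\ce\otimes L^{\pm1})=0\ \mbox{ if }\alpha=0.
\end{equation}

\section{The residue and a Riemann--Roch inequality} \label{res}

Let $\ce$ be any bundle of type $(k,L)$, and put $\cf=\ce\otimes L^{-1}$. Write
the $\del$-operator of $\cf|_{T_w}$ as $D_w\,d\bar z$. At infinity we have
$$ D_\infty=\partial_{\bar z}+{\rm diag}(0,-2\lambda), $$
which is diagonal in the Fourier basis of $L^2(T,\cpx^2)$. Its kernel $K$
consists of constants: $K=\cpx\oplus0$ if $\xi_0\neq-\xi_0$, and $K=\cpx^2$ if
$\lambda=0$. Its image is $K^\perp$. Let $P$ be the orthogonal projection onto
$K$.

Extend the given smooth frame of $\cf|_{T_\infty}$ to a smooth frame near
$T_\infty$ that is holomorphic on each disc $\{z\}\times\{|t|<\epsilon\}$. This
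is the usual solution of $\del$ on a small disc, with $z$ as a parameter
\cite[\S2.2]{DK}. In this frame $D_w=D_\infty+\beta$, and integrability says
that the matrix $\beta$ is holomorphic in $t$. So $\beta=t\beta_1(z)+O(t^2)$.
Define the {\em residue of $\ce$} to be
$$ R=P\beta_1|_K\in{\rm End}(K). $$

\begin{lem} \label{ineq}
Every bundle $\ce$ of type $(k,L)$ satisfies
$$ \dim K+\dim\ker R\ \leq\ k+h^0(\ce\otimes L^{-1})+h^0(\ce\otimes L). $$
\end{lem}

\begin{proof}
A section of $\cf$ on the double fibre $2T_\infty$ is an expression $u_0+tu_1$
with $D_\infty u_0=0$ and $D_\infty u_1=-\beta_1u_0$. The second equation can be
solved exactly when $Ru_0=0$, so the left hand side is $h^0(\cf|_{2T_\infty})$.

The canonical bundle of $X$ is $\oo(-2)$. Riemann--Roch gives
$\chi(\cf(-2))=-k$, and Serre duality gives $h^2(\cf(-2))=h^0(\cf^\vee)$. From
$0\to\cf(-2)\to\cf\to\cf|_{2T_\infty}\to0$ we get
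$$ h^0(\cf|_{2T_\infty})\leq h^0(\cf)-h^0(\cf(-2))+h^1(\cf(-2))
   =h^0(\cf)+k+h^0(\cf^\vee). $$
Finally, $\cf^\vee\simeq\ce\otimes L$.
\end{proof}

This takes the place of the count of jumping fibres by $c_2$ in \cite{J}, which
goes back to Braam and Hurtubise \cite{BH}.

\paragraph{Comparison with the connection.}
To relate $R$ to $A$ we restrict $D_w$ to its small eigenvalues. The reduction
is familiar from \cite{BJ,M}, but here first order perturbation theory
\cite{K} is enough. Let $\gamma$ be a small circle separating $0$ from the
other eigenvalues of $D_\infty$. For a matrix function $\beta$ on $T$ of small
sup norm $|\beta|$, consider the spectral projection
$$ P_\beta=\frac{1}{2\pi i}\oint_\gamma(\zeta-D_\infty-\beta)^{-1}d\zeta. $$
Inside $\gamma$, the operator $(\zeta-D_\infty)^{-1}-P/\zeta$ is holomorphic in
$\zeta$. The Neumann series therefore shows that $P_\beta$ is holomorphic in
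$\beta$, with
\begin{equation} \label{pert}
P_\beta=P+O(|\beta|),\qquad (D_\infty+\beta)P_\beta=P\beta P+O(|\beta|^2).
\end{equation}

For $w$ near $\infty$, let $V_w$ be the sum of the generalized eigenspaces of
$D_w$ with eigenvalues inside $\gamma$, and let $f_w=D_w|_{V_w}$. These do not
depend on a frame. By (\ref{pert}) in the frame chosen above, the $V_w$ form a
holomorphic bundle $V$ with $V_\infty=K$, and $f$ is a holomorphic endomorphism
of $V$ with
\begin{equation} \label{f}
f=tR+O(t^2).
\end{equation}

\begin{lem} \label{metric}
Suppose that $\ce$ comes from an instanton. In the gauge of theorem
\ref{asymp}, and for the $L^2$ norm on $T$, we have $V_w\to K$ and
$\|f_w\|=O(1/r)$. If $\xi_0\neq-\xi_0$, then $R=\mu$.
\end{lem}

\begin{proof}
By (\ref{model}), in this gauge $D_w=D_\infty+\beta$ with
$\beta=\mu\sigma/w+o(1/r)$. The first two claims follow from (\ref{pert}). If
$K=\cpx\oplus0$, taking the trace in (\ref{pert}) gives $f_w=\mu/w+o(1/r)$.
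Now compare with (\ref{f}).
\end{proof}

\section{Instantons with unit charge} \label{one}

\paragraph{Proof of theorem \ref{main}: non-existence.}
Suppose that $A$ has unit charge, and let $\ce$ be its extension.

\medskip

\noindent{\it Case I: $\xi_0\neq-\xi_0$ and $\mu=\alpha=0$.}
Here $\dim K=1$, and $R=0$ by lemma \ref{metric}. In view of (\ref{vanish}),
lemma \ref{ineq} reads $2\leq1$.

\medskip

\noindent{\it Case II: $\xi_0=-\xi_0$.}
Here $\lambda=0$ and $\cf=\ce$, and lemma \ref{ineq} reads
$$ 2+\dim\ker R\leq1+2h^0(\ce). $$
By (\ref{vanish}), restriction to $T_\infty$ embeds $H^0(\ce)$ in $K=\cpx^2$.
It is not onto: two sections independent on $T_\infty$ would have a non-zero
constant wedge product, so they would trivialize $\ce$, whereas $c_2=1$. Thus
$h^0(\ce)\leq1$, and the inequality forces $h^0(\ce)=1$ and $R\neq0$. Let $s$
be a non-zero section. We show that it is parallel.

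The alternating form $\omega(u,v)=\int_T u\wedge v$ on the rank two bundle $V$
is holomorphic, and non-degenerate near $\infty$. The restrictions
$s_w=s|_{T_w}$ form a section of $V$ with $s_\infty\neq0$ and $fs=0$.
Integration by parts gives $\omega(s,fv)=-\omega(fs,v)=0$, so $f$ takes values
in the line spanned by $s$. Consequently
$$ f=h\;\omega(s,\cdot)\,s $$
for a holomorphic function $h$ of $t$. Since $R\neq0$, (\ref{f}) shows that $h$
has a simple zero at $t=0$.

Now measure this identity in the gauge of theorem \ref{asymp}. For $u\in K$,
the functional $\omega(u,\cdot)$ on $K$ has norm $\|u\|$. Lemma \ref{metric}
then gives, for large $r$,
$$ \tfrac12\,|h|\,\|s_w\|^2\leq\|f_w\|=O(1/r). $$
So $\|s_w\|^2$ is a bounded function of $w\in\cpx$. As $s$ is holomorphic and
$A$ is anti-self-dual, the Weitzenb\"ock formula gives $\nabla^*\nabla s=0$,
whence
$$ 4\,\partial_w\partial_{\bar w}\|s_w\|^2=2\int_{T_w}|\nabla s|^2\geq0. $$
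A bounded subharmonic function on $\cpx$ is constant, so $\nabla s=0$. But an
$SU(2)$ connection with a non-zero parallel section is flat, which contradicts
$k=1$.

\paragraph{Proof of theorem \ref{main}: existence.}
Assume $L^2\not\simeq\oo$. Fix $z_0\in T$, put $N=\oo_T(z_0)$, and take an
extension on $T$
\begin{equation} \label{W}
0\to L^{-1}\to W\to L\otimes N\to0.
\end{equation}
It may be chosen split or non-split, because $h^1(T,L^{-2}\otimes N^{-1})=1$.
Identify $\proj$ with the set of lines in $W_{z_0}$ in such a way that $\infty$
is the line $L^{-1}_{z_0}$. On the curve $\ell=\{z_0\}\times\proj$ we have the
tautological quotient $W|_\ell\to\oo_\ell(1)$. Define $\ce$ on $X$ by
\begin{equation} \label{E}
0\to\ce\to W\to\oo_\ell(1)\to0.
\end{equation}
This is an elementary modification along a smooth curve, a standard source of
bundles on ruled surfaces \cite{F}. The sheaf $\ce$ is locally free, with
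$\det\ce=N\otimes\oo(-\ell)=\oo$, and
$$ c_2(\ce)=-\chi(\ce)=\chi(\oo_\ell(1))-\chi(W)=2-1=1. $$
Since $\ell$ is transverse to $T_\infty$, the sequence (\ref{E}) remains exact
there. So $\ce|_{T_\infty}$ is the preimage in $W$ of the subsheaf
$L\subset L\otimes N$. This is an extension of $L$ by $L^{-1}$, and it splits
because $H^1(T,L^{-2})=0$. Hence $\ce$ has type $(1,L)$.

Next we find all non-zero maps $M(b)\to\ce$ with $\deg M=0$ and $b\geq0$. Only
these can destabilize, since $b\mp\alpha<0$ for $b<0$. The composite
$M(b)\to W$ lies in ${\rm Hom}_T(M,W)\otimes H^0(\proj,\oo(-b))$, so $b=0$ and
the composite is pulled back from $T$. Such a pullback lands in $\ce$ exactly
when its value at $z_0$ lies in every line of $W_{z_0}$, that is, when it
vanishes at $z_0$. We are thus looking for non-zero maps $M\otimes N\to W$ on
$T$. For reasons of degree, such a map cannot land in $L^{-1}$, and its
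composite to $L\otimes N$ is an isomorphism. We conclude:
\begin{quote}
$(*)$ There is a non-zero map $M(b)\to\ce$ with $\deg M=0$ and $b\geq0$ if and
only if $b=0$, $M\simeq L$ and (\ref{W}) splits.
\end{quote}

For $\mu\neq0$, take (\ref{W}) non-split. By $(*)$, $\ce$ is $\alpha$-stable
for every $\alpha$, and $H^0(\ce\otimes L^{\pm1})=0$. Lemma \ref{ineq} now
reads $1+\dim\ker R\leq1$, so $R\neq0$. Pulling back by $t\mapsto ct$, with
$c\neq0$, multiplies $R$ by $c$, so we can arrange $R=\mu$.

For $\mu=0$ and $\alpha>0$, take (\ref{W}) split. By $(*)$, the only subsheaf
to be tested is $L$. Its $\alpha$-degree is $-\alpha<0$, so $\ce$ is
$\alpha$-stable. The map $L\to\ce$ is a section of $\cf$ that is non-zero on
every $T_w$. Hence $f=0$ and $R=0$.

In either case theorem \ref{corr} provides an instanton of unit charge with
asymptotic states $\pm\xi_0$ and limiting holonomy $\alpha$. Its residue is
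$\mu$, by lemma \ref{metric}. \qed

\medskip

The split extension is the case missed in \cite{J}. The non-split one gives a
family of bundles on $T$ of the kind constructed by Friedman, Morgan and Witten
\cite{FMW}, whose relevance to unit charge was observed in \cite{J}.

\section{Instantons of higher charge} \label{high}

\paragraph{Proof of theorem \ref{higher}.}
Take the bundle (\ref{E}) with (\ref{W}) non-split, normalized so that $R=1$.
Pull it back by the map $t\mapsto\mu t+t^k$ of $\proj$, which has degree $k$
and fixes $t=0$. The result has type $(k,L)$ and residue $\mu$. The map is
onto, so every line of $W_{z_0}$ still occurs, and the proof of $(*)$ applies
unchanged. Thus the pullback is $\alpha$-stable for every $\alpha$, and theorem
\ref{corr} and lemma \ref{metric} give the required instanton. \qed

\begin{thebibliography}{99}

\bibitem{BJ} O. Biquard, M. Jardim. Asymptotic behaviour and the moduli space
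of doubly-periodic instantons. J. Eur. Math. Soc. {\bf 3} (2001), 335--375.

\bibitem{BH} P. Braam, J. Hurtubise. Instantons on Hopf surfaces and monopoles
on solid tori. J. reine angew. Math. {\bf 400} (1989), 146--172.

\bibitem{BVB} P. Braam, P. van Baal. Nahm's transformation for instantons.
Commun. Math. Phys. {\bf 122} (1989), 267--280.

\bibitem{DK} S. Donaldson, P. Kronheimer. {\em The geometry of four-manifolds.}
Oxford University Press, 1990.

\bibitem{FP} C. Ford, J. M. Pawlowski. Doubly periodic instantons and their
constituents. arXiv:hep-th/0302117.

\bibitem{F} R. Friedman. {\em Algebraic surfaces and holomorphic vector
bundles.} Springer, 1998.

\bibitem{FMW} R. Friedman, J. Morgan, E. Witten. Vector bundles over elliptic
fibrations. J. Algebraic Geom. {\bf 8} (1999), 279--401.

\bibitem{HT} Y. Hayashi, Y. Tanizaki. Doubly-periodic instanton via the ADHM
method and the self-dual monopole-center vortex chain. arXiv:2611.00639.

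\bibitem{J} M. Jardim. Classification and existence of doubly-periodic
instantons. arXiv:math/0108004.

\bibitem{K} T. Kato. {\em Perturbation theory for linear operators.}
Springer, 1966.

\bibitem{M} T. Mochizuki. Asymptotic behaviour and the Nahm transform of doubly
periodic instantons with square integrable curvature. Geom. Topol. {\bf 18}
(2014), 2823--2949.

\end{thebibliography}

\end{document}
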